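\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[text={6.1in,8.5in},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conj}[equation]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\vint}{v_{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sth}{\tilde\theta}
\newcommand{\sTh}{\tilde\Theta}

\title{Contact Numbers of Small Hyperbolic Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A penny graph records which pairs of disks touch in a finite packing of congruent disks. We study penny graphs in the hyperbolic plane when the disks are small. In 1987, Bezdek, Connelly, and Kert\'esz proved that the average number of neighbors in a packing on the sphere stays bounded away from $5$ as the radius tends to zero. They conjectured the same for the hyperbolic plane, where the best bound so far has been $16/3$. Here, we prove their conjecture. The supremum of the average degree has a limit as the radius tends to zero, and this limit is at most $74/15$. Moreover, a single constant smaller than $5$ bounds the average degree for all radii. The proofs apply Euler's formula to dual graphs, as in the theory of extremal $\{p,q\}$-animals, and compare the angles of a hyperbolic packing with those of a flat one.
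\end{abstract}

\keywords{Extremal combinatorics, penny graphs, contact numbers, disk packings, hyperbolic plane, animals, dual graphs.}

\maketitle

\section{Introduction}

A \emph{penny graph} is the contact graph of a finite packing of congruent disks. Its vertices are the centers of the disks, and two centers are joined when their disks touch. The basic extremal question is how many edges such a graph can have. In the Euclidean plane, Harborth \cite{Har} showed that the maximum for $n$ disks is $\lfloor 3n-\sqrt{12n-3}\rfloor$. It is attained by spirals in the triangular lattice, whose average degree tends to $6$.

In the hyperbolic plane $\HH$, which we take to have curvature $-1$, the answer depends on the diameter $d$ of the disks. For $q\ge7$, let $d(q)$ be the edge length of the tessellation by equilateral triangles with $q$ tiles at each vertex. Bowen \cite{Bow} proved that spirals are again optimal when $d=d(q)$. Malen, Rold\'an, and Toal\'a-Enr\'iquez \cite{MRT} studied \emph{animals}, that is, edge-connected finite unions of tiles, in every regular hyperbolic tessellation. Extending work of Harary and Harborth \cite{HH}, they proved that spiral animals have the most interior edges, and closed formulas were later found in \cite{RT}. For other values of $d$ there is no tessellation to work in. The equilateral triangles of a packing still form animals, but these are separated by faces of variable shape.

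In 1984, L.~Fejes T\'oth asked whether the average degree of a penny graph on the sphere stays bounded away from $5$ as the disks shrink. Bezdek, Connelly, and Kert\'esz \cite{BCK} proved that it does, and they conjectured the hyperbolic analogue. The conjecture is listed as open in the survey of Bezdek and Khan \cite[Conjecture 3.7]{BK}. On the sphere no disk has six neighbors, so $5$ is the trivial bound there. A small hyperbolic disk can have six neighbors, and even the bound $5$ was not known. In this paper we prove the conjecture.

\subsection{Main Results}

We first fix the quantity to be estimated.

\begin{defn}
A \emph{$d$-penny graph} is the contact graph of a nonempty finite packing of disks of diameter $d$ in $\HH$. We denote by $c(d)$ the supremum of $e/n$ over all $d$-penny graphs, where $n$ and $e$ are the numbers of vertices and edges. Thus $2c(d)$ is the supremum of the average degree.
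\end{defn}

\begin{conj}[Bezdek, Connelly, and Kert\'esz]\label{conj:BCK}
$\displaystyle\limsup_{d\to0}\,2c(d)<5$.
\end{conj}

\begin{thm}\label{thm:main}
The limit of $c(d)$ as $d\to0$ exists, and
\[\lim_{d\to0}\,2c(d)\le\frac{74}{15}=5-\frac1{15}.\]
In particular, Conjecture \ref{conj:BCK} is true.
\end{thm}

The closest earlier work is that of Sagmeister and Swanepoel \cite{SS}. They proved several upper bounds on $c(d)$, which give $2c(d)<16/3$ for all $d$, and the best of which tend to $16/3$ as $d\to0$. They also showed that $2c(d)\ge21/5$ for all small $d$. They conjecture that $c(d)$ is largest at $d=d(7)$, where $2c(d)=7-\sqrt5\approx4.764$. They confirm this for $d>0.66114\ldots$, with one possible exception. We do not prove their conjecture, but our next theorem brings the general bound down from $16/3$ to $5$.

\begin{thm}\label{thm:alld}
For every $d>0$,
\[2c(d)\le 5-\frac{\pi d}{12+3\pi d}.\]
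\end{thm}

For large $d$ the estimates of \cite{SS} are stronger than this one. The term subtracted in Theorem \ref{thm:alld} is positive and increases with $d$, so our two theorems together give a bound that is uniform in the radius.

\begin{cor}\label{cor:uniform}
There is an $\varepsilon>0$ such that every finite packing of congruent disks in $\HH$, of any radius, has average degree at most $5-\varepsilon$.
\end{cor}

The main step toward Theorem \ref{thm:main} is a statement about a single graph. Roughly, a plane graph is \emph{flat} if its faces can be given Euclidean angles, all at least $\pi/3$, that fit together around every vertex. See Definition \ref{defn:structure} for the precise meaning.

\begin{thm}\label{thm:flat}
If a $2$-connected $d$-penny graph with $n$ vertices and $e$ edges is flat, then
\[e\le\frac{37}{15}\,n-3.\]
\end{thm}

Our counting method resembles that of \cite{MRT}. There, the interior edges of an animal are counted by Euler's formula in its dual graph, whose bounded faces correspond to the \emph{saturated} vertices, those completely surrounded by tiles. We apply Euler's formula to two different dual graphs. In the first, the bounded faces correspond to saturated \emph{sets} of vertices, and each such set carries curvature at least $\pi/3$. This proves Theorem \ref{thm:alld}. In the second, we count the components, which are the animals formed by the triangles. Negative curvature forces a local defect on the border of each of them, and this proves Theorem \ref{thm:flat}. The geometric tools are classical. We replace hyperbolic triangles by Euclidean ones as in Alexandrov's comparison geometry, and we track the signs of angle changes as in Cauchy's rigidity theorem.

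Section \ref{sec:prelim} contains the notation and the standard results that we use. In Section \ref{sec:straight}, we assign Euclidean angles to a hyperbolic penny graph. Section \ref{sec:saturated} introduces saturated sets and proves Theorem \ref{thm:alld}, and Section \ref{sec:flat} proves Theorem \ref{thm:flat}. We deduce Theorem \ref{thm:main} in Section \ref{sec:proof}, and we close with some questions in Section \ref{sec:open}.

\section{Definitions and Preliminary Results}\label{sec:prelim}

We draw the edges of a $d$-penny graph $G$ as geodesic segments of length $d$. Each edge is covered by the two disks at its ends. Hence it avoids the interior of every other disk, and $G$ is a plane graph. Induced subgraphs of $G$ are again $d$-penny graphs.

Let $\alpha(d)$ be the angle of an equilateral triangle of side $d$, so that $\alpha(d)<\pi/3$ and $\alpha(d)\to\pi/3$ as $d\to0$. Two edges at a common vertex form an angle of at least $\alpha(d)$. Three mutually adjacent vertices always bound a face, because no further center can lie in their triangle.

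Suppose now that $G$ is $2$-connected, so that every face is bounded by a cycle. The cycle bounding the outer face is the \emph{perimeter}, and the vertices not on it are \emph{interior}. A \emph{corner} is a face together with one of its vertices. A bounded face that is not a triangle is a \emph{gap}. We write $k(f)$ for the number of sides of a face $f$, and
\begin{align*}
b&=\#\text{ perimeter vertices, which is also the number of perimeter edges},\\
\vint&=n-b=\#\text{ interior vertices},\\
t&=\#\text{ bounded triangular faces},\\
\sigma&=\textstyle\sum_{\text{gaps }f}\,(k(f)-3).
\end{align*}
There are $e-n+1$ bounded faces, and together they have $2e-b$ sides. Summing $k(f)-3$ and $k(f)-1$ over the bounded faces gives
\begin{align}
e&=2n-3+\vint-\sigma,\label{eq:edges}\\
e-2t&=\sum_{\text{gaps }f}(k(f)-1)-\vint+1.\label{eq:triangles}
\end{align}
By Equation (\ref{eq:edges}), our task is to bound $\sigma$ from below.

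We use three standard facts from geometry. The first is triangle comparison \cite[Chapters II.1 and II.2]{BH}.

\begin{lem}\label{lem:comparison}
Let $T$ be a nondegenerate hyperbolic triangle, and let $\bar T$ be the Euclidean triangle with the same side lengths.
\begin{enumerate}
\item Each angle of $\bar T$ is strictly larger than the corresponding angle of $T$, and the three differences add up to the area of $T$.
\item The distance between two points on the sides of $T$ is at most the distance between the corresponding points on the sides of $\bar T$.
\end{enumerate}
\end{lem}

The second is Cauchy's arm lemma \cite{SZ}. Throughout, a convex polygon is allowed to have angles equal to $\pi$.

\begin{lem}\label{lem:arm}
Let $x_0\dots x_m$ and $y_0\dots y_m$ be convex Euclidean polygons with $m\ge2$ and $|x_jx_{j+1}|=|y_jy_{j+1}|$ for $0\le j<m$. If the angle at $x_j$ is smaller than the angle at $y_j$ for all $0<j<m$, then $|x_0x_m|<|y_0y_m|$.
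\end{lem}

The third follows from the isoperimetric inequality $L^2\ge4\pi A+A^2$ in $\HH$; see \cite{Oss}.

\begin{lem}\label{lem:iso}
The area of a simple hyperbolic polygon is at most the length of its boundary.
\end{lem}

\section{Straightened penny graphs}\label{sec:straight}

In this section, we replace the faces of a penny graph by Euclidean polygons. This moves all the curvature to the vertices. Only the resulting angles will matter, so we begin by listing their properties.

\begin{defn}\label{defn:structure}
An \emph{angle structure} on a $2$-connected plane graph assigns a number $\theta\ge\pi/3$ to each corner of each bounded face, subject to two conditions.
\begin{enumerate}
\item The angles of a face with $k$ sides add up to $(k-2)\pi$.
\item The angles of a face with four or five sides are, in cyclic order, those of a convex equilateral Euclidean polygon.
\end{enumerate}
We write $\Theta(x)$ for the sum of the angles at a vertex $x$. The structure is \emph{flat} if $\Theta(x)=2\pi$ at every interior vertex and $\Theta(x)\le5\pi/3$ at every perimeter vertex. A plane graph is \emph{flat} if it has a flat angle structure.
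\end{defn}

In any angle structure, a triangle has three angles $\pi/3$, and a quadrilateral has the angles of a rhombus. The sum of all the angles is $(2\vint+b-2)\pi$, and therefore
\begin{equation}\label{eq:GB}
\sum_{x\text{ interior}}\bigl(\Theta(x)-2\pi\bigr)=\sum_{x\text{ perimeter}}\bigl(\pi-\Theta(x)\bigr)-2\pi.
\end{equation}

Now let $G$ be a $2$-connected $d$-penny graph. Triangulate each gap by geodesic diagonals, and replace every triangle, old or new, by the Euclidean triangle with the same side lengths. All these lengths are at least $d$. For a corner of $G$, let $\sth$ be the sum of the Euclidean angles into which it has been divided. We call $\sth$ a \emph{straightening} of $G$, and we write $\sTh(x)$ for its sum at $x$.

\begin{lem}\label{lem:straight}
A straightening $\sth$ is an angle structure with the following properties.
\begin{enumerate}
\item At every corner, $\sth$ is larger than the hyperbolic angle, and all these differences add up to the area enclosed by the perimeter. In particular, $\sTh(x)>2\pi$ at every interior vertex.
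\item At every corner of a gap, $\sth>\pi/3$.
\end{enumerate}
\end{lem}

\begin{proof}
Property (1) follows from Lemma \ref{lem:comparison}. The angle sums of the faces are correct by construction, and the triangular faces become equilateral.

For (2), consider the corner of a gap $f$ at $x$, and let $y$ and $z$ be the neighbors of $x$ along $f$. Suppose that $\sth\le\pi/3$ at this corner. Lay out the Euclidean triangles of the corner side by side, forming a fan around a point $\bar x$. Its spokes have length at least $d$, and the two outer spokes $\bar x\bar y$ and $\bar x\bar z$ have length exactly $d$. The segment $\bar y\bar z$ has length at most $d$. It lies in the disk of radius $d$ about $\bar x$, so it meets every spoke. Applying Lemma \ref{lem:comparison}(2) to each triangle of the fan, we get $\dist(y,z)\le d$. Hence $x$, $y$, $z$ are mutually adjacent and bound a triangular face. The hyperbolic angle of $f$ at $x$ is less than $\pi$, so $f$ must be this triangle, a contradiction.

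It remains to check condition (2) of Definition \ref{defn:structure}. A quadrilateral becomes two congruent isosceles triangles glued along their bases, which is a rhombus. A triangulated pentagon can be labeled so that its triangles are $x_0x_1x_2$, $x_0x_2x_3$, and $x_0x_3x_4$. Lay out their Euclidean copies side by side, keeping the same labels. We use the following observation: if all sides of a Euclidean triangle have length at least $d$, then an angle opposite a side of length $d$ is at most $\pi/3$.

By this observation the angle at $x_0$ is at most $\pi$. The angles at $x_1$ and $x_4$ are angles of triangles, so they are less than $\pi$. All five angles exceed $\pi/3$ and their sum is $3\pi$, so the angles at $x_2$ and $x_3$ cannot both be at least $\pi$. By symmetry, assume that the angle at $x_3$ is less than $\pi$. Then the Euclidean quadrilateral $x_0x_2x_3x_4$ is convex. Its diagonal $x_2x_4$ crosses $x_0x_3$, and so it has length at least $d$ by Lemma \ref{lem:comparison}(2). The angle of the pentagon at $x_2$ equals
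\[\angle x_1x_2x_0+\angle x_0x_2x_4+\angle x_4x_2x_3,\]
and the observation applies to each of the three terms. Thus this angle is also at most $\pi$, and the Euclidean pentagon is convex.
\end{proof}

A straightening is never flat when there is an interior vertex. However, for small disks and a bounded number of vertices, some other angle structure on the same graph is flat.

\begin{lem}\label{lem:compact}
For every $R$ there is a $d_R>0$ such that, if $d<d_R$, then every $2$-connected $d$-penny graph with at most $R$ vertices is flat.
\end{lem}

\begin{proof}
There are finitely many combinatorial types of $2$-connected plane graphs with at most $R$ vertices. If the lemma fails, then one type $G$ that is not flat occurs as a $d_j$-penny graph for a sequence $d_j\to0$. Let $\sth_j$ be a straightening of the $j$-th realization.

The angle structures on $G$ form a compact set. Indeed, they are bounded, and condition (2) of Definition \ref{defn:structure} is closed: it says that the angles are at most $\pi$ and that the chain of unit segments with these angles closes up. So a subsequence of the $\sth_j$ converges to an angle structure $\theta$.

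By Lemmas \ref{lem:straight}(1) and \ref{lem:iso}, the angles $\sth_j$ exceed the hyperbolic angles by at most $Rd_j$ in total. The hyperbolic angles of the bounded faces add up to $2\pi$ at an interior vertex, and to at most $2\pi-\alpha(d_j)$ at a perimeter vertex. In the limit we find that $\theta$ is flat, a contradiction.
\end{proof}

\section{Saturated sets}\label{sec:saturated}

We now prove Theorem \ref{thm:alld}. Let $G$ be a $2$-connected $d$-penny graph with a straightening $\sth$. If an interior vertex is surrounded by triangles, then $\sTh(x)-2\pi$ is a positive multiple of $\pi/3$. When gaps are present this can fail for single vertices, but it remains true for suitable sets of vertices. We find these sets as the faces of a dual graph.

\begin{defn}
In each gap with four sides, \emph{mark} two opposite sides. In each gap with $k\ge5$ sides, mark $k-1$ of the sides. Let $G'$ be the plane graph with one node inside each bounded face of $G$, and one edge crossing each edge of $G$ that is neither marked nor on the perimeter. A \emph{saturated set} is the set of vertices of $G$ lying in a bounded face of $G'$.
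\end{defn}

If $G$ has no gaps, then $G'$ is the dual graph used in \cite{MRT}, and the saturated sets are the single interior vertices. In general, the saturated sets are pairwise disjoint and consist of interior vertices. They are nonempty, because an edge of $G'$ has a vertex of $G$ on each side.

\begin{lem}\label{lem:saturated}
We have
\[\vint-2\sigma\le\frac3\pi\sum_{x\text{ interior}}\bigl(\sTh(x)-2\pi\bigr).\]
\end{lem}

\begin{proof}
A gap with $k$ sides marks at most $2(k-3)$ edges. Hence $G'$ has $e-n+1$ nodes and at least $e-b-2\sigma$ edges. By Euler's formula for $G'$, the number of its bounded faces is at least
\[(e-b-2\sigma)-(e-n+1)+1=\vint-2\sigma.\]

Let $U$ be a saturated set. A marked edge does not meet $G'$, so it has both ends or neither end in $U$. Therefore $U$ contains all or none of the vertices of each gap with at least five sides. From a quadrilateral it contains no vertex, two consecutive vertices, or all four. In each of these cases, and also for a triangular face, the angles of the face at the vertices of $U$ add up to a multiple of $\pi/3$. So $\sum_{x\in U}(\sTh(x)-2\pi)$ is a multiple of $\pi/3$. Every interior vertex has $\sTh(x)>2\pi$ by Lemma \ref{lem:straight}, and thus this sum is at least $\pi/3$. Adding over all saturated sets proves the lemma.
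\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alld}]
Let $\eta=\pi d/(24+6\pi d)$ and $\gamma=5/2-\eta$. Since $\eta<1/6$, we have $\gamma>7/3$. We show that every $d$-penny graph satisfies $e\le\gamma(n-1)$.

Let $G$ be a counterexample with the fewest vertices. It is connected and has no cut vertex, since otherwise we could add the bounds for two smaller graphs. It has no vertex of degree at most $2$, since deleting such a vertex would leave a smaller counterexample. So $n\ge4$ and $G$ is $2$-connected. Moreover, no three consecutive perimeter vertices all have degree $3$, since deleting them would remove at most $7<3\gamma$ edges. Hence at most $2b/3$ perimeter vertices have degree $3$.

At a perimeter vertex we have $\sTh(x)\ge(\deg x-1)\pi/3$. So $\pi-\sTh(x)$ is at most $\pi/3$ when $\deg x=3$, and at most $0$ otherwise. Lemma \ref{lem:saturated} and Equation (\ref{eq:GB}) now give $\vint-2\sigma\le2b/3-6$. Substituting this into Equation (\ref{eq:edges}), we obtain
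\[e\le\frac52\,n-\frac b6-6.\]

The disks centered at the interior vertices lie inside the perimeter, and each has area $2\pi(\cosh(d/2)-1)\ge\pi d^2/4$. By Lemma \ref{lem:iso}, we have $bd\ge(n-b)\pi d^2/4$, which rearranges to $b\ge6\eta n$. Therefore $e\le\gamma n-6<\gamma(n-1)$, a contradiction.
\end{proof}

\section{Flat penny graphs}\label{sec:flat}

The saving in Theorem \ref{thm:alld} comes from the perimeter, and it disappears as $d\to0$. Here we find a saving in the interior, and prove Theorem \ref{thm:flat}.

For the whole section, $G$ is a $2$-connected $d$-penny graph with a straightening $\sth$ and a flat angle structure $\theta$. The \emph{weight} of a corner of a bounded face is
\[w=\sth-\theta.\]
The corners of triangles have weight $0$. A corner of a gap is \emph{positive} if $w>0$, and \emph{nonpositive} otherwise. The following lemma contains all the geometry that we need.

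\begin{lem}\label{lem:weights}
The weights have the following properties.
\begin{enumerate}
\item The weights of each gap add up to $0$, and the weights at each interior vertex have a positive sum.
\item Every vertex has degree at most $6$. At a vertex of degree $6$, all corners of gaps are positive.
\item The weights of a quadrilateral are $u,-u,u,-u$ in cyclic order, for some real number $u$.
\item A pentagon does not have three consecutive positive corners.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), the two structures have the same angle sum on each face, while $\sTh(x)>2\pi=\Theta(x)$ at an interior vertex. For (2), all angles $\theta$ are at least $\pi/3$, so flatness bounds the degree by $6$ at both interior and perimeter vertices. At a vertex of degree $6$ all angles $\theta$ equal $\pi/3$, and Lemma \ref{lem:straight}(2) applies. Part (3) holds because both structures give the angles of a rhombus. Finally, both structures give a pentagon the angles of a convex polygon with five unit sides, so (4) follows from Lemma \ref{lem:arm}.
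\end{proof}

We now turn to the animals formed by the triangular faces.

\begin{defn}
A \emph{cluster} is a class of the equivalence relation on the edges of $G$ generated by lying on a common bounded triangular face. Thus a cluster is either the edge set of a maximal edge-connected union of triangles, or a single edge that lies on no triangle.
\end{defn}

\begin{lem}\label{lem:many}
The number of clusters is larger than $\sum_{\text{gaps }f}(k(f)-1)-\vint$.
\end{lem}

\begin{proof}
Let $e_j$ be the number of edges lying on exactly $j$ bounded triangular faces, so that $e=e_0+e_1+e_2$ and $3t=e_1+2e_2$. The dual graph of the triangles has $t$ nodes and $e_2$ edges, so by Euler's formula it has at least $t-e_2$ components. Hence there are at least $e_0+t-e_2=e-2t$ clusters. Now apply Equation (\ref{eq:triangles}).
\end{proof}

To bound the number of clusters from above, we sum the weights along the border of a cluster in two ways.

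\begin{defn}
A \emph{side} is a gap together with one of its edges. Its weight is the sum of the weights of the two corners of the gap at the ends of this edge. It belongs to the cluster of the edge, and it is \emph{heavy} if its weight is positive.

At a vertex $x$, list in counterclockwise cyclic order the corners that do not belong to bounded triangular faces, including the outer corner if there is one. A \emph{wedge} at $x$ is a gap corner together with its successor in this list, provided that the successor is also a gap corner. If the list consists of a single gap corner, then this corner is its own successor. The weight of a wedge is the sum of the weights of its two members. The edges at $x$ between the two members all lie in one cluster, and the wedge belongs to that cluster. A wedge is \emph{light} if its weight is at most $0$.
\end{defn}

\begin{lem}\label{lem:defect}
A cluster that contains no perimeter edge has a light wedge or a heavy side.
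\end{lem}

\begin{proof}
Let $C$ be such a cluster. It has at least one side, since a finite union of triangles has a boundary edge. Take one end $x$ of a side of $C$, and start from the corner of its gap at $x$. Rotate about $x$ across the edge of the side, and continue through triangles until the next corner in the list at $x$ is reached. The last edge crossed lies in $C$, so it is not a perimeter edge, and the corner reached belongs to a gap. We have therefore traversed a wedge of $C$, and arrived at an end of a side of $C$.

In this way the ends of the sides of $C$ are paired off by the wedges of $C$. So $C$ has a wedge, and its wedges have the same total weight as its sides. If no wedge is light, then this total is positive, and some side is heavy.
\end{proof}

\begin{ex}
The Euclidean tiling with vertex type $3.3.4.3.4$ is the contact graph of a packing in which every disk has five neighbors. Its clusters are pairs of triangles bordered by four quadrilaterals. Suppose that such a cluster occurs in $G$, and that its four vertices are interior and have this type. Each of them has exactly two gap corners, so no wedge of the cluster is light, by Lemma \ref{lem:weights}(1). No side is heavy, by Lemma \ref{lem:weights}(3). This contradicts Lemma \ref{lem:defect}, so the pattern cannot occur in $G$.
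\end{ex}

It remains to count the light wedges and heavy sides. A \emph{seam} is an edge that lies on two gaps. A side is \emph{special} if both of its corners are nonpositive, or if it is heavy and one of its corners is nonpositive. For a vertex $x$ and a gap $f$, we write
\begin{align*}
a(x)&=\#\text{ positive corners at }x, & p(f)&=\#\text{ positive corners of }f,\\
\lambda(x)&=\#\text{ light wedges at }x, & h(f)&=\#\text{ heavy sides of }f,\\
s(x)&=\#\text{ seams at }x, & m(f)&=\#\text{ special sides of }f.
\end{align*}
By Lemma \ref{lem:weights}(1), every interior vertex has $a(x)\ge1$. We call a vertex \emph{simple} if it is interior and $a(x)=1$.

\begin{lem}\label{lem:vertices}
Let $x$ be a vertex of $G$.
\begin{enumerate}
\item If $x$ is simple, then $\lambda(x)\le s(x)$.
\item If $x$ is interior and not simple, then $\lambda(x)+s(x)\le9\,(a(x)-1)$.
\item If $x$ is on the perimeter, then $\lambda(x)+s(x)\le6$.
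\end{enumerate}
Moreover, a seam joining two simple vertices is a special side of at least one of its two gaps.
\end{lem}

\begin{proof}
Let $r$ be the number of gap corners at $x$. If $x$ is interior, then there are exactly $r$ wedges at $x$.

Suppose that $x$ is simple. The weights at $x$ have a positive sum, and all but one of them are at most $0$. So every wedge containing the positive corner has positive weight. This gives $\lambda(x)=0$ if $r\le2$, and $\lambda(x)\le r-2$ if $r\ge3$. In the latter case $x$ has a nonpositive corner, so $\deg x\le5$ by Lemma \ref{lem:weights}(2), and $x$ lies on at most $5-r$ triangles. A wedge with no triangle between its members determines a seam. Hence $s(x)\ge r-(5-r)\ge r-2$, which proves (1).

If $\deg x=6$, then all gap corners at $x$ are positive, so $\lambda(x)=0$ and $s(x)\le6$. This proves (2) and (3) in that case, and we may assume that $\deg x\le5$. If $x$ is interior, then the weights of its wedges add up to twice the sum of the weights at $x$, which is positive. So $\lambda(x)\le4$ and $s(x)\le5$, and (2) follows since $a(x)\ge2$. If $x$ is on the perimeter, then it has at most three wedges and at most three seams, which proves (3).

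Finally, let $xy$ be a seam between gaps $f$ and $g$, with $x$ and $y$ simple. We may assume that each of $f$ and $g$ has a positive corner on this edge, since otherwise one of the two sides is special. These corners lie at different ends, because $x$ and $y$ are simple. Say that $f$ is positive at $x$ and $g$ is positive at $y$. The other two corners are then nonpositive. At each of $x$ and $y$, the corners of $f$ and $g$ form a wedge containing the positive corner, so this wedge has positive weight. Thus the four weights have a positive sum, and one of the two sides is heavy. That side has a nonpositive corner, so it is special.
\end{proof}

\begin{lem}\label{lem:gaps}
Every gap $f$ satisfies
\[9p(f)+h(f)+2m(f)\le16k(f)-46.\]
\end{lem}

\begin{proof}
We drop $f$ from the notation. Let $\ell=k-p$ be the number of nonpositive corners, so that $\ell\ge1$ by Lemma \ref{lem:weights}(1). Every special side has a nonpositive corner, so $m\le2\ell$. Together with $h\le k$, this gives
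\[9p+h+2m\le10k-5\ell.\]
This suffices when $6k+5\ell\ge46$, and in particular when $k\ge7$, or when $k=6$ and $\ell\ge2$. Three cases remain.

Suppose that $k=6$ and $\ell=1$. The weight of the nonpositive corner is minus the sum of the five positive weights. So the two sides at this corner are neither heavy nor special. Hence $h\le4$ and $m=0$, and the left side is at most $49<50$.

Suppose that $k=5$. If $p\le2$, then the left side is at most $18+5+10<34$. Otherwise, Lemma \ref{lem:weights}(4) shows that $p=3$ and that the two nonpositive corners are not consecutive. Label the corners $1,\dots,5$ in cyclic order, so that $1$, $2$, and $4$ are positive. The sides $34$ and $51$ together contain each corner except $2$ exactly once. Their weights therefore have a negative sum, and at most one of them is heavy. In the same way, at most one of the sides $23$ and $45$ is heavy. Hence $h\le3$ and $m\le2$, and the left side is at most $27+3+4=34$.

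Suppose that $k=4$, with weights $u,-u,u,-u$. No side is heavy. If $u\ne0$, then $p=2$ and $m=0$, so the left side equals $18$. If $u=0$, then $p=0$ and $m=4$, so it equals $8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Let $N$ be the number of clusters. At most $b$ of them contain a perimeter edge, so Lemma \ref{lem:defect} gives
\[N\le b+\sum_x\lambda(x)+\sum_fh(f),\]
where $x$ runs over all vertices and $f$ over all gaps. A seam at a simple vertex either joins two simple vertices or has an end that is not simple. Hence, by Lemma \ref{lem:vertices},
\[\sum_{x\text{ simple}}\lambda(x)\le\sum_{x\text{ simple}}s(x)\le2\sum_fm(f)+\sum_{x\text{ not simple}}s(x).\]
Using parts (2) and (3) of the same lemma for the vertices that are not simple, we get
\begin{align*}
N&\le7b+9\sum_{x\text{ interior}}\bigl(a(x)-1\bigr)+\sum_f\bigl(h(f)+2m(f)\bigr)\\
&\le7b-9\vint+\sum_f\bigl(9p(f)+h(f)+2m(f)\bigr)\\
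&\le7b-9\vint+\sum_f\bigl(16k(f)-46\bigr),
\end{align*}
where the last step is Lemma \ref{lem:gaps}. Comparing this with Lemma \ref{lem:many} yields
\[8\vint\le7b+\sum_f\bigl(15k(f)-45\bigr)=7b+15\sigma.\]
Finally, Equation (\ref{eq:edges}) gives
\[e=2n-3+\vint-\sigma\le2n-3+\frac{7(\vint+b)}{15}=\frac{37}{15}\,n-3.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $c_R(d)$ be the maximum of $e/n$ over all $d$-penny graphs with at most $R$ vertices. We first bound this quantity, and then show by averaging that it approximates $c(d)$.

\begin{lem}\label{lem:bounded}
For each $R\ge1$, the function $c_R(d)$ is constant for all sufficiently small $d$, and its value $c_R^*$ is at most $37/15$.
\end{lem}

\begin{proof}
Fix an abstract graph. In the hyperboloid model, the condition that given points realize it as a $d$-penny graph is a system of polynomial equations and inequalities in their coordinates and $\cosh d$. By the Tarski--Seidenberg theorem \cite[Theorem 2.2.1]{BCR}, the values of $\cosh d$ for which a realization exists form a finite union of points and intervals. So the graph is a $d$-penny graph either for all sufficiently small $d$ or for no sufficiently small $d$. There are finitely many graphs with at most $R$ vertices, and the first claim follows.

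Now let $d<d_R$, and let $G$ be a $d$-penny graph with $n\le R$ vertices. Each block $B$ of $G$ is an induced subgraph, say with $n_B$ vertices and $e_B$ edges. If $B$ is $2$-connected, then it is flat by Lemma \ref{lem:compact}, and Theorem \ref{thm:flat} gives $e_B\le\frac{37}{15}(n_B-1)$. The same inequality is clear when $B$ is a single edge or vertex. Since $\sum_B(n_B-1)\le n-1$, we obtain $e\le\frac{37}{15}(n-1)$.
\end{proof}

Let $A(r)=2\pi(\cosh r-1)$ denote the area of a hyperbolic disk of radius $r$.

\begin{lem}\label{lem:average}
For every $\rho\ge2$ there is an $R$ such that, for all $0<d\le1$,
\[c(d)\le c_R(d)\,\frac{A(\rho d)}{A((\rho-1)d)}.\]
\end{lem}

\begin{proof}
Let $G$ be a $d$-penny graph. For a point $o\in\HH$, let $G_o$ be the subgraph induced by the vertices within distance $\rho d$ of $o$. Comparing areas, $G_o$ has at most $A((\rho+\frac12)d)/A(d/2)$ vertices. For $0<d\le1$, this is bounded by an integer $R$ depending only on $\rho$. Hence $e(G_o)\le c_R(d)\,n(G_o)$ for every $o$.

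We integrate this inequality over $o\in\HH$. A vertex lies in $G_o$ for a set of points $o$ of area $A(\rho d)$. An edge lies in $G_o$ whenever $o$ is within distance $(\rho-1)d$ of a chosen endpoint. Therefore
\[e\cdot A((\rho-1)d)\le\int e(G_o)\,do\le c_R(d)\int n(G_o)\,do=c_R(d)\cdot n\cdot A(\rho d).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\rho\ge2$, and take $R$ from Lemma \ref{lem:average}. As $d\to0$, the ratio $A(\rho d)/A((\rho-1)d)$ tends to $\rho^2/(\rho-1)^2$. Since also $c_R(d)\le c(d)$, we have
\[c_R^*\le\liminf_{d\to0}c(d)\le\limsup_{d\to0}c(d)\le\frac{\rho^2}{(\rho-1)^2}\,c_R^*.\]
By Lemma \ref{lem:bounded}, $c_R^*\le37/15$. Letting $\rho\to\infty$, we conclude that the lower and upper limits agree, and that they are at most $37/15$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
By Theorem \ref{thm:main}, there is a $d_0>0$ such that $2c(d)\le5-1/20$ for $d<d_0$. For $d\ge d_0$, Theorem \ref{thm:alld} gives $2c(d)\le5-\pi d_0/(12+3\pi d_0)$.
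\end{proof}

\begin{rmk}
One can also ask about infinite periodic packings, namely the lifts to $\HH$ of packings on closed hyperbolic surfaces, with vertices and edges counted modulo the covering group. The proof of Lemma \ref{lem:average} applies to them if we integrate over a fundamental domain. So the supremum of their average degrees, over all surfaces, also has upper limit at most $74/15$ as $d\to0$.
\end{rmk}

\section{Conclusions and open problems}\label{sec:open}

Combining Theorem \ref{thm:main} with the construction of Sagmeister and Swanepoel \cite{SS}, we have
\[\frac{21}{5}\le\lim_{d\to0}2c(d)\le\frac{74}{15}.\]
The exact value remains open, and we do not expect the upper bound to be sharp. The proof in Section \ref{sec:proof} shows that the limit equals $\sup_R2c_R^*$. In other words, it is the supremum of the average degree over the graphs that are $d$-penny graphs for all sufficiently small $d$. It would be interesting to describe these graphs.

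The conjecture of \cite{SS} predicts that the optimal constant in Corollary \ref{cor:uniform} is $\varepsilon=\sqrt5-2$, coming from spirals in the order-$7$ triangular tessellation. Our $\varepsilon$ is not explicit, because Lemma \ref{lem:compact} rests on compactness. A quantitative form of that lemma would give an explicit value.

Finally, our argument uses only the sign of the curvature at each vertex, and it uses very little about the shapes of pentagons and larger gaps. A natural next step is to bring in the actual size of $\sTh(x)-2\pi$. One may ask whether this lowers the limit below $7-\sqrt5$, which would confirm the conjecture of \cite{SS} for all sufficiently small disks.

\end{document}
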